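\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
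\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The structure of locally compact $\infty$-groups]{On the structure of locally compact $\infty$-groups, with an application to recognizing Lie $n$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22D05; 22A22; 55U35; 18N60}
\keywords{Lie $\infty$-group, locally compact group, Gleason--Yamabe theorem, hypercover, condensed space}

\begin{abstract}
A locally compact $\infty$-group is a reduced simplicial locally compact space whose horn projections are open surjections. We prove a Gleason--Yamabe theorem for these objects. Each of them has an \'etale cover which is the homotopy limit of a tower of finite-dimensional Lie $\infty$-groups and smooth maps. For $n$-groups with $n$ finite, the projections to the terms of the tower have compact kernels which shrink to a point. As an application, we show that a locally compact $n$-group is equivalent to a Lie $\infty$-group if and only if it has no small subgroups, and if and only if it can be presented by locally contractible spaces. No bound on dimension is assumed. We also show that two parts of the classical theory do not extend. Compact kernels cannot be achieved for $n=\infty$, and the Glu\v skov--Iwasawa decomposition into a Lie factor and a compact factor already fails for $2$-groups.
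\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Lie $\infty$-group is a reduced simplicial manifold whose horn projections are surjective submersions. Henriques \cite{Hen} used these objects to integrate $L_\infty$-algebras, and Rogers and Zhu \cite{RZ} equipped them with a homotopy theory. The passage between Lie $\infty$-groups and their infinitesimal counterparts has since been constructed in both directions. Rogers and Wolfson \cite{RW} integrate every finite type Lie $\infty$-algebra to a finite-dimensional Lie $\infty$-group, and differentiation is treated in \cite{Rog,CdH}.

For ordinary groups, Lie theory owes its reach to a further result, which came out of Hilbert's fifth problem. Gleason and Yamabe proved that every locally compact group has an open subgroup which is an inverse limit of Lie groups, with compact kernels \cite{MZ,Yam}. It follows that a locally compact group is a Lie group if it has no small subgroups, or if it is locally contractible \cite{HN}. A sharper form, due to Iwasawa and Glu\v skov, says that every locally compact group is locally the product of a Lie group and a compact group \cite{Glu,HM}.

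Higher groups can be defined in any category with a pretopology \cite[Sec.\ 3]{RZ}. Locally compact spaces and open surjections give the \emph{locally compact $\infty$-groups}. Lie $\infty$-groups are examples, and so are the classifying spaces of locally compact crossed modules and simplicial groups. We ask whether Lie $\infty$-groups have the same place among these objects that Lie groups have among locally compact groups.

There are three difficulties. A higher group has no underlying topological group in which one could take powers or subgroups. Its homotopy groups are usually not Hausdorff: $\R/(\Z+\sqrt2\,\Z)$ and $\Z_p/\Z$ both occur. Finally, it is not enough to approximate the homotopy groups one at a time, because the Postnikov invariants must descend with them and must become smooth.

Several earlier results are close to this question. Goldbring \cite{Gol} and van den Dries--Goldbring \cite{DG} treated local groups, and Ra\'zny \cite{Raz} treated transitive groupoids. The Postnikov invariant of a $2$-group is a class in the group cohomology studied by Schommer-Pries \cite{SP} and Wagemann--Wockel \cite{WW}, and Austin--Moore \cite{AuM} proved that such cohomology is continuous along Lie approximations of a group. The closest work known to us is that of Clausen \cite{Cla}, who approximates truncated condensed spaces with compact homotopy groups by ones whose homotopy groups are compact Lie groups. Our Section \ref{sec:cohomology} is in the same spirit. The method of building a simplicial manifold by climbing a Postnikov tower from a good hypercover is taken from \cite{RW}.

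\subsection{Summary of main results}
We compare higher groups through their realizations $|X|$ as condensed spaces. Extremally disconnected spaces then play the part of the ``points'' in \cite{RZ}. A map is \emph{\'etale} if its homotopy fiber is discrete and countable. For ordinary groups this includes the passage to an open subgroup or a covering group.

Our main result is Theorem \ref{thm:GY}. For every locally compact $\infty$-group $X$, it provides an \'etale map $\cX'\to|X|$, a tower $\cdots\to Y_1\to Y_0$ of finite-dimensional Lie $\infty$-groups and smooth simplicial maps, and an equivalence
\[
\cX'\simeq\lim_j|Y_j|.
\]
If $X$ is an $n$-group with $n<\infty$, the fibers of $\cX'\to|Y_j|$ have compact homotopy groups and trivial limit. For arbitrary $X$, each homotopy group of the fiber is compact once $j$ is large. The starting point is Theorem \ref{thm:pi}: every homotopy group of $X$ agrees with a locally compact group up to a countable kernel and countably many cosets.

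In Theorem \ref{thm:recognition} we apply this to the recognition of Lie objects. For a locally compact $n$-group with $n<\infty$, three conditions are equivalent: being equivalent to a Lie $\infty$-group, having no small subgroups, and having a presentation by locally contractible spaces. The spaces in the last condition may be infinite-dimensional, and the horn projections need only be open. The proof uses an ingredient which has no role for ordinary groups, namely Serre's theorem that a compact simple Lie group has infinitely many nonzero homotopy groups. We do not know whether local contractibility suffices when $n=\infty$.

Two counterexamples show that Theorem \ref{thm:GY} cannot be improved in the expected ways. For $n=\infty$, there need not be any map with compact fiber from an \'etale cover to a Lie $\infty$-group (Prop.\ \ref{prop:ex1}). More surprisingly, there is a connected $2$-group with locally compact homotopy groups, no \'etale cover of which is the product of a Lie factor and a compact factor (Prop.\ \ref{prop:ex2}). It is an infinite chain of simple groups, each tied to the next by a string extension.

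\subsection{Outline of paper}
Section \ref{sec:prelim} fixes the framework and states the results that we quote. In Section \ref{sec:lie} we show that Lie $\infty$-groups are closed under the extensions which occur in a Postnikov tower. In Section \ref{sec:pi} we extract a local group from each homotopy group of a locally compact $\infty$-groupoid. Section \ref{sec:cohomology} contains the cohomological facts which allow Postnikov invariants to descend. The main theorem is proved in Section \ref{sec:GY}, the application in Section \ref{sec:recognition}, and the counterexamples in Section \ref{sec:examples}. Two lemmas on simplicial manifolds are proved in the appendices.

\section{Higher groups and their realizations}\label{sec:prelim}

\subsection{Preliminaries and notation}
Locally compact spaces and groups are Hausdorff and second countable. So are manifolds, whose components have bounded finite dimension. A space is \emph{locally contractible} if it has a basis of contractible open sets. We write $\T=\R/\Z$.

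\begin{definition}
A \textbf{locally compact $\infty$-groupoid} is a simplicial locally compact space $X$ whose horn projections $X_m\to\Hom(\Lambda^m_j,X)$ are open surjections. It is an \textbf{$\infty$-group} if $X_0$ is a point, and an \textbf{$n$-group} if in addition the horn projections are homeomorphisms for $m>n$. A \textbf{Lie $\infty$-group} is a reduced simplicial manifold whose horn projections are surjective submersions.
\end{definition}

We use hypercovers of Lie $\infty$-groups as in \cite[Sec.\ 6]{RZ}. They are stable under composition and under pullback along smooth simplicial maps \cite[Sec.\ 7]{RZ}.

\subsection{Condensed realization}
Fix an uncountable strong limit cardinal $\kappa$. A \emph{test space} is an extremally disconnected compact Hausdorff space of cardinality less than $\kappa$. Let $\cS$ be the $\infty$-topos of condensed spaces \cite{Sch}. Its objects are the presheaves of spaces on test spaces which take finite disjoint unions to products. Limits, geometric realizations and homotopy groups in $\cS$ are computed on each test space separately. In particular, Postnikov towers converge.

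Locally compact spaces embed fully faithfully in $\cS$, and open surjections and proper surjections become epimorphisms. Hence a locally compact $\infty$-groupoid $X$ gives a Kan complex $X(S)$ for each test space $S$. These Kan complexes form its realization $|X|\in\cS$. Hypercovers induce equivalences on realizations.

Ordinary sets, groups and spaces are regarded as \emph{constant} objects of $\cS$. Subobjects, quotients and extensions of constant groups are constant, and an object with constant homotopy sheaves is constant. We quote two facts about a locally compact space $M$.

\begin{itemize}
\item[(C1)] If $E$ is a truncated space, then $\Map_{\cS}(M,E)$ is the space of global sections of the constant sheaf $E$ on $M$ \cite[Thm.\ 3.2]{Sch}, \cite{Hai}. Thus cohomology with constant coefficients is sheaf cohomology, and a torsor over $M$ under a constant group is a covering space. If $M$ is locally contractible, then $\Map_{\cS}(M,E)\simeq\Map(\Sing M,E)$ \cite{HPT}. This extends to all spaces $E$ by Postnikov towers.
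\item[(C2)] $H^i(M;\R)=0$ for $i>0$. This is \cite[Thm.\ 3.3]{Sch} for compact $M$, and follows in general by exhaustion and the Tietze extension theorem.
\end{itemize}

A \textbf{higher group} is a pointed connected object $\cX$ of $\cS$. Examples are $|X|$ for an $\infty$-group $X$, and $BH$ for a condensed group $H$. A \textbf{module} on $\cX$ is a condensed abelian group $A$ with an action of $\pi_1\cX$. It is \textbf{discrete} if $A$ is constant.

For $m\geq2$, a class $c\in H^{m+1}(\cX;A)$ classifies a gerbe
\[
B^mA\to\cX[c]\to\cX
\]
of \emph{degree} $m$ and \emph{band} $A$ \cite[Sec.\ 7.2.2]{Lur}. The class $c$ vanishes on $\cX[c]$, and $\pi_1\cX[c]=\pi_1\cX$. For $k\geq2$, the Postnikov stage $\tau_k\cX\to\tau_{k-1}\cX$ is a gerbe of degree $k$ with band $\pi_k\cX$.

We will often use the following observation. If $X$ is reduced, then each map $X_q\to|X|$ factors through the base point. So any map $\cE\to|X|$ with fiber $\cF$ satisfies
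\begin{equation}\label{eq:colim}
\cE\simeq\colim_{[q]\in\Delta^{\mathrm{op}}}X_q\times\cF .
\end{equation}

\subsection{\'Etale maps}
\begin{definition}
A homomorphism $H\to\pi$ of condensed groups is \textbf{\'etale} if its kernel and its coset space are constant and countable. A condensed group is of \textbf{locally compact type} if it receives an \'etale homomorphism from a locally compact group. It is of \textbf{Lie type} if it receives one from a Lie group.

A higher group is \textbf{locally compact} if all of its homotopy groups are of locally compact type. A map of higher groups is \textbf{\'etale} if it is \'etale on every homotopy group. Equivalently, its fiber is constant, with countable homotopy groups and countably many components.
\end{definition}

\'Etale maps are closed under composition. By (C1), the pullback of an \'etale homomorphism along a map $M\to\pi$ from a locally compact space is a covering space of an open and closed subset of $M$.

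\subsection{Results on locally compact groups}
\begin{theorem}\label{thm:classical}
\mbox{}
\begin{enumerate}
\item \cite{DG} Every locally compact local group is locally isomorphic to a topological group.
\item \cite{Glu,HM} Let $U$ be a neighborhood of $1$ in a locally compact group $H$. There are a simply connected Lie group $G$, a compact subgroup $K\subseteq U$, and an open homomorphism $G\times K\to H$ with discrete kernel which is the inclusion on $K$.
\item \cite{MZ,Yam} If $H/H^0$ is compact, then every neighborhood of $1$ in $H$ contains a compact normal subgroup with Lie quotient. A locally compact group is a Lie group if it has no small subgroups, or if it is finite-dimensional and locally connected.
\end{enumerate}
\end{theorem}

We call a group $G\times K$, with $G$ a simply connected Lie group and $K$ compact, a \textbf{standard group}. Every group of locally compact type receives an \'etale homomorphism from a standard group. If the target is abelian, then commutators lie in the constant kernel, so they vanish near $1$. Applying (2) again, we may then take the source to be $V\times K$, with $V$ a finite-dimensional vector space and $K$ abelian.

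We also use the monodromy principle. A local homomorphism from a neighborhood of $\{1\}\times K$ in a standard group to a condensed group extends uniquely to $G\times K$. Indeed, it extends on points because $G$ is simply connected, and the extension is defined as a condensed map near each point by translation.

\section{Gerbes over Lie $\infty$-groups}\label{sec:lie}

In this section we show that the extensions occurring in a Postnikov tower can be carried out with simplicial manifolds. Call a Lie $\infty$-group $Y$ \textbf{good} if each $Y_m$ is a disjoint union of Euclidean spaces.

A \textbf{Lie module} on $Y$ is an abelian Lie group $A$ with a smooth family of automorphisms $\rho(y)$, $y\in Y_1$, such that $\rho(d_1w)=\rho(d_2w)\rho(d_0w)$ for all $w\in Y_2$. It defines a module on $|Y|$. We write $C^*_\infty(Y;A)\subseteq C^*_0(Y;A)$ for the complexes of normalized smooth and continuous cochains.

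The proofs of the next two lemmas are postponed to Appendices \ref{app:good} and \ref{app:smooth}. For nerves of Lie groups, compare the first with \cite{RW}. In that case the second is a theorem of Hochschild and Mostow \cite{HoM}.

\begin{lemma}\label{lem:good}
Every Lie $\infty$-group $Y$ has a hypercover $Y'\to Y$ by a good Lie $\infty$-group.
\end{lemma}

\begin{lemma}\label{lem:smooth}
If a Lie module $V$ on a Lie $\infty$-group $Y$ is a vector space, then $C^*_\infty(Y;V)\to C^*_0(Y;V)$ is a quasi-isomorphism.
\end{lemma}

\begin{proposition}\label{prop:gerbe}
Let $A$ be a Lie module on a good Lie $\infty$-group $Y$.
\begin{enumerate}
\item The complex $C^*_\infty(Y;A)$ computes $\RG(|Y|;A)$.
\item If $c$ is a smooth cocycle of degree $m+1\geq3$, then $|Y|[c]$ is the realization of a Lie $\infty$-group $Y[c]$ over $Y$, with $Y[c]_q\cong Y_q\times A^{\binom qm}$.
\end{enumerate}
\end{proposition}

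\begin{proof}
Let $\mathfrak a$ be the Lie algebra of $A$. We have exact sequences of Lie modules
\begin{equation}\label{eq:devissage}
0\to\Lambda\to\mathfrak a\to A^0\to0,\qquad 0\to A^0\to A\to\pi_0A\to0,
\end{equation}
with $\Lambda$ and $\pi_0A$ discrete. By (C1) and (C2), $H^i(Y_q;A)=0$ for $i>0$. Hence $C^*_0(Y;A)$ computes $\RG(|Y|;A)$. Since $Y$ is good, the sequences \eqref{eq:devissage} remain exact on smooth and on continuous cochains. Smooth and continuous cochains coincide for discrete modules, so (1) follows from Lemma \ref{lem:smooth}.

For (2), let $Y[c]_q$ be the set of pairs $(y,b)$, where $y\in Y_q$ and $b$ is a normalized $m$-cochain on $\Delta^q$ with values in $y^*A$ such that $\delta b=y^*c$. The values of $b$ on the $m$-faces through the vertex $0$ are arbitrary and determine the others. This gives the manifold structure.

The relative horn projections of $Y[c]\to Y$ are product projections with fiber $A$ in dimension $m$, and diffeomorphisms in other dimensions. So $Y[c]$ is a Lie $\infty$-group. On each test space it is the standard twisted Eilenberg--MacLane fibration with class $c$.
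\end{proof}

The construction of $Y[c]$ is functorial in $Y$ and $A$. A smooth cochain with coboundary $c'-c$ induces an isomorphism $Y[c]\cong Y[c']$.

\begin{theorem}\label{thm:lietype}
A higher group $\cX$ whose homotopy groups are all of Lie type is equivalent to $|Y|$ for a Lie $\infty$-group $Y$.
\end{theorem}

\begin{proof}
By (C1), a based map from a simply connected manifold lifts uniquely through any \'etale homomorphism. Choose an \'etale homomorphism $\tilde G\to\pi_1\cX$ with $\tilde G$ a simply connected Lie group. Conjugation by any point of $\pi_1\cX$ lifts to an automorphism of $\tilde G$. So the free group $F$ on a set of coset representatives acts on $\tilde G$. We obtain an epimorphism from the Lie group $G=\tilde G\rtimes F$ to $\pi_1\cX$, with constant countable kernel $N$.

The nerve of the crossed module $N\to G$, with $N$ discrete, is a Lie $\infty$-group realizing $\tau_1\cX$. Replace it by a good hypercover.

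Let $k\geq2$, and choose an \'etale homomorphism $V\to\pi_k\cX$ from a vector space, with kernel $\Gamma$ and cokernel $D$. The action map $G\times V\to\pi_k\cX$ lifts uniquely to a map $G\times V\to V$ vanishing on $G\times\{0\}$. By uniqueness the lift is a linear action which is trivial on $N$. It is continuous, hence smooth. So $V$, $\Gamma$ and $D$ are Lie modules on any Lie $\infty$-group over the nerve above.

The zero section of $B^{k+1}\pi_k\cX$ factors equivariantly as
\[
*\to B^{k+1}V\to B^{k+1}(V/\Gamma)\to B^{k+1}\pi_k\cX .
\]
Pull this back along the Postnikov invariant. The map $\tau_k\cX\to\tau_{k-1}\cX$ becomes a composite of three gerbes, with bands $D$, $\Gamma$, $V$ and degrees $k$, $k+1$, $k$.

We realize these in turn by Prop.\ \ref{prop:gerbe}. Each step preserves goodness, and leaves the simplices of dimension less than $k$ unchanged. So the resulting tower stabilizes in each dimension. Its limit is a Lie $\infty$-group with realization $\lim_k\tau_k\cX\simeq\cX$.
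\end{proof}

\section{Homotopy groups of locally compact $\infty$-groupoids}\label{sec:pi}

\begin{theorem}\label{thm:pi}
Let $X$ be a locally compact $\infty$-groupoid with a base vertex. Then $\pi_k|X|$ is of locally compact type for every $k\geq1$. If $X$ is reduced and $X_1$ is locally connected, then $\pi_1|X|$ receives an \'etale homomorphism from a connected and locally connected standard group.
\end{theorem}

The idea is to identify two small spheres when they are related by a small homotopy. This yields a Hausdorff local group, to which Theorem \ref{thm:classical} applies.

\subsection{Small homotopies}
Fix $k$, and write $*$ for every degeneracy of the base vertex. Put
\begin{align*}
Z&=\{x\in X_k: d_ix=*\text{ for all }i\},\\
T&=\{w\in X_{k+1}: d_iw=*\text{ for }i<k-1,\ d_iw\in Z\text{ for }i\geq k-1\},\\
H&=\{w\in T: d_{k-1}w=*\}.
\end{align*}
An element $w\in T$ witnesses the relation $[d_kw]=[d_{k+1}w][d_{k-1}w]$. An element $h\in H$ is a homotopy from $d_kh$ to $d_{k+1}h$.

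Any two of the last three faces define a map $T\to Z\times Z$ which is a base change of a horn projection, and so is an open surjection. In particular, both ends $H\to Z$ are open.

Let $X^{\mathrm{cv}}$ be the simplicial set of convergent sequences in $X$, modulo eventual equality. Let $X^\mu\subseteq X^{\mathrm{cv}}$ consist of the \emph{null sequences}, meaning those with limit $*$. A convergent sequence lifts along an open map with any prescribed lift of its limit. So the limit map from $X^{\mathrm{cv}}$ to the underlying simplicial set of $X$ is a Kan fibration with fiber $X^\mu$. Constant sequences give a section. Therefore
\begin{equation}\label{eq:inj}
\pi_k(X^\mu)\to\pi_k(X^{\mathrm{cv}})\quad\text{is injective.}
\end{equation}

\begin{lemma}\label{lem:small}
For null sequences $(x_i)$ and $(y_i)$ in $Z$, the following are equivalent.
\begin{enumerate}
\item They define the same element of $\pi_k(X^\mu)$.
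\item Every neighborhood of $*$ in $H$ contains a homotopy from $x_i$ to $y_i$ for all large $i$.
\item Some compact subset of $H$ contains a homotopy from $x_i$ to $y_i$ for all large $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (1) and (2) are equivalent by a diagonal choice, and (2) implies (3) by local compactness. Suppose (3) holds, but some neighborhood contains no homotopy from $x_i$ to $y_i$ along a subsequence. After passing to a further subsequence, the homotopies given by (3) converge. The two subsequences then agree in $\pi_k(X^{\mathrm{cv}})$. By \eqref{eq:inj} they agree in $\pi_k(X^\mu)$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
There are an open neighborhood $O$ of $*$ in $Z$, a locally compact local group $L$, and an open surjection $p\colon O\to L$ with $p(*)=1$, such that:
\begin{enumerate}
\item two null sequences satisfy the conditions of Lemma \ref{lem:small} if and only if $p(x_i)=p(y_i)$ for all large $i$;
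\item the map $O\to\pi_k|X|$ factors through a map $L\to\pi_k|X|$ which is multiplicative near $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a compact neighborhood $C$ of $*$ in $H$. Write $x\sim y$ if $C$ contains a homotopy from $x$ to $y$. On a small enough open neighborhood $O$ of $*$, this is an equivalence relation, and $x\sim y$ implies that the homotopy can be chosen in the interior of $C$. Otherwise there would be null sequences of counterexamples, contrary to Lemma \ref{lem:small}.

The relation is closed in $O\times O$ because $C$ is compact. The saturation of an open set $W\subseteq O$ is the open set $O\cap d_{k+1}(\operatorname{int}C\cap d_k^{-1}W)$. Hence $L=O/{\sim}$ is a locally compact Hausdorff space, and the projection $p$ is open. Statement (1) is now clear. It identifies the sequences in $L$ converging to $1$, modulo eventual equality, with the group $\pi_k(X^\mu)$.

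There is an open neighborhood $T'$ of $*$ in $T$ on which any two of $p(d_{k-1}w)$, $p(d_kw)$, $p(d_{k+1}w)$ determine the third. Otherwise null sequences of counterexamples would contradict the group structure of $\pi_k(X^\mu)$. Each of the three resulting maps $T'\to L\times L$ is open. So we obtain a continuous multiplication and continuous divisions near $(1,1)$. The group axioms hold along all sequences converging to $1$, hence they hold in a neighborhood of $1$. After shrinking $O$, this makes $L$ a local group.

The kernel pair of $p$ is the image of a proper map from a space of homotopies. Since $p$ is an epimorphism in $\cS$, the map $O\to\pi_k|X|$ factors through $L$. The factorization is multiplicative near $1$ because $T'\to L\times L$ is open.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:pi}]
By Theorem \ref{thm:classical} and the monodromy principle, there are a standard group $P$ locally isomorphic to $L$ and a homomorphism $e\colon P\to\pi_k|X|$ which extends the map of Lemma \ref{lem:local} near $1$. We show that $e$ is \'etale.

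We claim that a compact set $A\subseteq P$ on which $e$ is trivial, as a condensed map, is finite. If not, translation gives a sequence $a_i\to1$ with $a_i\neq1$ such that $e$ is trivial on $\{a_i\}\cup\{1\}$. Lift its tail to a null sequence $(x_i)$ in $O$. Triviality means that this compact set is covered by a test space which carries a continuous family of homotopies to $*$. So Lemma \ref{lem:small}(3) holds with $y_i=*$. Hence $a_i=1$ for large $i$, a contradiction.

Every map from a test space to $\ker e$ therefore has finite image, so $\ker e$ is constant. Write $H$ as a countable union of compact sets, and fix a small compact neighborhood $O'$ of $*$ in $O$. For each of these compact sets, the claim shows that the points of $O'$ which it joins to $*$ have finite image in $L$. So $\ker e$ is countable near $1$, and hence countable.

Now let $z\in Z$. The set $\{w\in T: d_{k+1}w=z,\ d_{k-1}w\in\operatorname{int}O'\}$ contains $s_kz$, and $d_k$ maps it openly to $Z$. So the epimorphism from $Z$ to the coset space of $e$ is constant near $z$. The coset space is thus a quotient of a countable constant set, and $e$ is \'etale.

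If $X$ is reduced and $k=1$, then $Z=X_1$. If this space is locally connected, so are its open image $L$ and the group $P$. We may then replace $P$ by its identity component.
\end{proof}

\subsection{Lifting the action on higher homotopy groups}
\begin{proposition}\label{prop:module}
Let a standard group $P$ act on an abelian group $\pi$ of locally compact type. Then there are a $P$-module $Q$, isomorphic as a topological group to $V\times K$ with $V$ a vector space and $K$ compact, and an equivariant \'etale homomorphism $Q\to\pi$.
\end{proposition}

\begin{proof}
Write $P=G\times K_P$. Choose an \'etale homomorphism $e\colon Q_0\to\pi$ from an abelian standard group. For compact $C\subseteq P$, pull $e$ back along the map $C\times Q_0\to\pi$ given by $(g,x)\mapsto g\cdot e(x)$. We get a covering space of an open set. It has the zero section over $C\times\{0\}$, which extends uniquely to a germ of a section near $C\times\{0\}$.

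Thus there is a continuous map $a(g,x)\in Q_0$, defined for $g\in C$ and $x$ near $0$, with $e(a(g,x))=g\cdot e(x)$. By uniqueness, $a$ is additive in $x$ and satisfies the axioms of an action near $0$, uniformly for group elements in a compact set. Fix a compact symmetric neighborhood $B$ of $1$ in $G$, and an open neighborhood $U$ of $0$ on which these identities hold for elements of $B\times K_P$.

Call a compact subgroup of $Q_0$ \emph{co-Lie} if the quotient is a Lie group. A co-Lie subgroup contains every subgroup lying in a certain neighborhood of $0$. Choose a co-Lie subgroup $K'$ with $a(B\times K_P,K')\subseteq U$, and put
\[
K=\{x\in K': a(k,x)\in K'\text{ for all }k\in K_P\}.
\]
This compact subgroup is invariant under $K_P$. It contains all sufficiently small subgroups, so it is co-Lie. For $g$ near $1$ in $G$, the image of $a(g,K)$ in the Lie group $Q_0/K$ is a small subgroup, hence trivial. So $K$ is also invariant under such $g$.

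Let $V$ be the Lie algebra of $Q_0/K$. Lifting the exponential map to a homomorphism $V\to Q_0$ gives an \'etale homomorphism $Q=V\times K\to Q_0$, which is an open embedding near $K$. For $g$ near $1$ and $k\in K_P$, the map $a((g,k),-)$ is therefore a local homomorphism from a neighborhood of $K$ in $Q$ to $Q$. It extends uniquely to an endomorphism of $Q$, continuously in $(g,k)$.

These endomorphisms form a local action, which extends to $P$ because $G$ is simply connected. The map $Q\to\pi$ is equivariant on neighborhoods of $K_P$ and $K$. These neighborhoods generate $P$ and $Q$, so the map is equivariant.
\end{proof}

\section{Cohomology and compact kernels}\label{sec:cohomology}

The goal of this section is Prop.\ \ref{prop:continuity}, which lets cohomology classes descend along a tower with shrinking compact kernels.

\subsection{Higher groups of finite type}
\begin{definition}
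Let $P$ be a standard group. A $P$-module is of \textbf{finite type} if it is a finitely generated discrete group, or if it is isomorphic as a topological group to $V\times K$, with $V$ a vector space and $K$ compact. A higher group is of \textbf{finite type over $P$} if it is obtained from $BP$ by finitely many gerbes of degree at least $2$ whose bands are of finite type.
\end{definition}

Open subgroups of $P$ have finite index. So every discrete $P$-module is the union of its submodules which are finitely generated as abelian groups.

Call a higher group $\cZ$ \textbf{cohomologically finite} if each functor $H^p(\cZ;-)$ commutes with filtered colimits of discrete modules.

\begin{lemma}\label{lem:finite}
\mbox{}
\begin{enumerate}
\item Let $\cF\to\cE\to\cB$ be a fiber sequence of higher groups with $\cF$ cohomologically finite, and let $A$ be a discrete module on $\cE$. Then each $H^b(\cF;A)$ is a discrete module on $\cB$, and there is a natural spectral sequence
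\[
H^a(\cB;H^b(\cF;A))\Rightarrow H^{a+b}(\cE;A).
\]
If $\cB$ is also cohomologically finite, then so is $\cE$.
\item Higher groups of finite type are cohomologically finite. So is $B^mK$ for $K$ compact (and abelian if $m\geq2$).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the Leray spectral sequence of $\cE\to\cB$. Its $b$th coefficient sheaf, restricted to the base point, takes a test space $S$ to $H^b(\cF\times S;A)=H^b(\cF;C(S,A))$. Here $C(S,A)$ is the module of locally constant functions, which is a filtered colimit of finite powers of $A$. So the value is $C(S,H^b(\cF;A))$, and the sheaf is constant. The last assertion follows from the spectral sequence.

(2) By (1), it suffices to treat $BP$ and $B^mA$, for $A$ a module of finite type. If $A$ is finitely generated, then $B^mA$ is a CW complex with finite skeleta. In the other cases the object is the realization of a simplicial space whose terms have the form $\R^d\times(\text{compact})$. Sheaf cohomology of such spaces commutes with filtered colimits of constant coefficients.
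\end{proof}

\subsection{Small towers}
\begin{definition}
A tower $\cdots\to\cK_1\to\cK_0$ of higher groups is \textbf{small} if it is obtained, by finitely many termwise fiber sequences, from towers $(B^mK_j)_j$. Here $m\geq1$, and $K_0\supseteq K_1\supseteq\cdots$ are compact groups with trivial intersection, abelian if $m\geq2$.
\end{definition}

The terms of a small tower are truncated and have compact homotopy groups. They are cohomologically finite by Lemma \ref{lem:finite}.

\begin{lemma}\label{lem:smalltower}
Let $(\cK_j)$ be a small tower.
\begin{enumerate}
\item $\lim_j\cK_j\simeq*$.
\item $\RG(\cK_j\times S;\R)\simeq C(S,\R)$ for every test space $S$.
\item $\colim_jH^b(\cK_j;A)=0$ for $b>0$ and every discrete module $A$ on a term of the tower.
\end{enumerate}
\end{lemma}

\begin{proof}
First take $\cK_j=B^mK_j$. The map $\prod K_j\to\prod K_j$ given by $(g_j)\mapsto(g_jg_{j+1}^{-1})$ is onto by compactness, and it has trivial fiber over $1$. So $\lim$ and $\lim^1$ of the groups $K_j(S)$ are trivial, which gives (1).

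For (2) with $m=1$, fact (C2) reduces us to the complex $C(K_j^\bullet\times S,\R)$. This is contracted onto $C(S,\R)$ by integration against Haar measure. For $m\geq2$, use induction and $B^mK_j\simeq\colim_qB^{m-1}(K_j^q)$.

For (3), the object $B^mK_j$ is the realization of the simplicial compact space $[q]\mapsto K_j^{\binom qm}$. The inverse limit of these spaces over $j$ is a point. So (3) follows from the continuity of sheaf cohomology on compact spaces.

It remains to treat a termwise fiber sequence $\cF_j\to\cK_j\to\cB_j$. Statements (1) and (2) clearly pass from the outer terms to the middle one. For (3), consider a class in $H^a(\cB_j;H^b(\cF_j;A))$. If $a>0$, it dies on some $\cB_{j'}$ with the same coefficient module. If $a=0$ and $b>0$, it is an element of $H^b(\cF_j;A)$, which dies on some $\cF_{j'}$. So the colimit of the spectral sequences vanishes in positive total degree.
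\end{proof}

\begin{proposition}\label{prop:continuity}
Let $(\cY_j)$ be a tower of higher groups of finite type, and let $\cX\to\cY_j$ be compatible maps whose fibers $\cK_j$ form a small tower. Let $A$ be a module on some $\cY_{j_0}$ which is discrete or is an abelian Lie group. Then
\[
\colim_j\RG(\cY_j;A)\simeq\RG(\cX;A).
\]
Moreover, $\cX\simeq\lim_j\cY_j$.
\end{proposition}

\begin{proof}
By \eqref{eq:devissage}, we may assume that $A$ is a vector space or is discrete. In the first case each map $\RG(\cY_j;A)\to\RG(\cX;A)$ is an equivalence, by Lemma \ref{lem:smalltower}(2).

In the second case, use the spectral sequences $H^a(\cY_j;H^b(\cK_j;A))\Rightarrow H^{a+b}(\cX;A)$. The row $b=0$ is $H^a(\cY_j;A)$. Let $b>0$. Since $\cY_j$ is cohomologically finite, a class in $H^a(\cY_j;H^b(\cK_j;A))$ comes from a finitely generated submodule of $H^b(\cK_j;A)$. By Lemma \ref{lem:smalltower}(3), this submodule maps to zero in $H^b(\cK_{j'};A)$ for large $j'$. So only the row $b=0$ survives in the colimit.

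Finally, the maps $\pi_1\cY_{j+1}\to\pi_1\cY_j$ are onto, because each $\cK_j$ is connected. So $\lim\cY_j$ is connected. The fiber of $\cX\to\lim\cY_j$ is $\lim\cK_j\simeq*$.
\end{proof}

\section{Approximation by Lie $\infty$-groups}\label{sec:GY}

The proof of the main theorem has two parts. We first construct an \'etale cover of finite type, which plays the role of the open subgroup in the classical theorem. We then approximate this cover.

\subsection{\'Etale covers of finite type}
\begin{proposition}\label{prop:cover}
Let $\cX$ be a locally compact higher group, and let $P\to\pi_1\cX$ be an \'etale homomorphism from a standard group. There is a tower
\[
\cdots\to\cX^2\to\cX^1\to\cX^0=BP
\]
of gerbes with bands of finite type, together with compatible \'etale maps $\cX^{3(k-1)}\to\tau_k\cX$ for $k\geq1$. The three gerbes between $\cX^{3(k-2)}$ and $\cX^{3(k-1)}$ have degrees $k$, $k+1$, $k$, and the first two have finitely generated bands.
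\end{proposition}

\begin{proof}
Suppose $\cX^s\to\tau_{k-1}\cX$ has been constructed, where $s=3(k-2)$. Let $c\in H^{k+1}(\cX^s;\pi_k\cX)$ be the pullback of the Postnikov invariant. By Prop.\ \ref{prop:module}, there is an exact sequence of $P$-modules
\[
0\to\Gamma\to Q\to\pi_k\cX\to D\to0,
\]
with $Q$ of finite type and $\Gamma$, $D$ discrete and countable.

Since $\cX^s$ is cohomologically finite, the image of $c$ in $H^{k+1}(\cX^s;D)$ comes from a class $c'$ with coefficients in a finitely generated submodule of $D$. Put $\cX^{s+1}=\cX^s[c']$. On this object, $c$ lifts to a class with coefficients in $Q/\Gamma$.

The obstruction to lifting further to $Q$ lies in $H^{k+2}(\cX^{s+1};\Gamma)$. It comes from a class $c''$ with coefficients in a finitely generated submodule of $\Gamma$. Put $\cX^{s+2}=\cX^{s+1}[c'']$. On this object, $c$ lifts to a class $\tilde c\in H^{k+1}(\cX^{s+2};Q)$.

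Put $\cX^{s+3}=\cX^{s+2}[\tilde c]$, and consider
\[
\cX^{s+2}[\tilde c]\to\cX^{s+2}[c]\to\cX^s[c]\to\tau_k\cX .
\]
The fiber of the first map is that of $B^kQ\to B^k\pi_k\cX$. The other two maps are base changes of the \'etale maps $\cX^{s+2}\to\cX^s$ and $\cX^s\to\tau_{k-1}\cX$. So the composite is \'etale.
\end{proof}

\subsection{Descending the gerbes}
\begin{definition}
Let $\cX$ be of finite type over $P=G\times K$. A \textbf{Lie approximation} of $\cX$ consists of:
\begin{itemize}
\item closed normal subgroups $N_0\supseteq N_1\supseteq\cdots$ of $K$, with trivial intersection and Lie quotients;
\item a tower of good Lie $\infty$-groups $Y_j$ and smooth simplicial maps, with compatible smooth maps to the nerves of the groups $P/N_j$;
\item compatible maps $\cX\to|Y_j|$ over $BP\to B(P/N_j)$, whose fibers form a small tower.
\end{itemize}
We require each $|Y_j|$ to be of finite type over $P/N_j$, built from gerbes with Lie bands.
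\end{definition}

\begin{proposition}\label{prop:approx}
\mbox{}
\begin{enumerate}
\item $BP$ has a Lie approximation.
\item Let $(Y_j)$ be a Lie approximation of $\cX$, and let $c\in H^{m+1}(\cX;Q)$, with $Q$ of finite type and $m\geq2$. Then $\cX[c]$ has a Lie approximation $(Y'_i)$ which maps smoothly to a subtower $(Y_{j_i})$. Each $|Y'_i|\to|Y_{j_i}|$ is a gerbe of degree $m$ whose band is a quotient of $Q$ by a compact submodule.
\end{enumerate}
\end{proposition}

\begin{proof}
Any tower $(U_j)$ of Lie $\infty$-groups and smooth maps receives a levelwise hypercover from a tower $(U_j')$ of good ones. Indeed, apply Lemma \ref{lem:good} inductively to $U'_{j-1}\times_{U_{j-1}}U_j$. So we need not keep track of goodness in the output.

For (1), choose the $N_j$ by Theorem \ref{thm:classical}(3) and take the nerves of the groups $P/N_j$. The fibers are the $BN_j$.

For (2), we first approximate $Q$. If $Q$ is discrete, put $K_i=0$. Otherwise, apply Theorem \ref{thm:classical}(3) to $P\ltimes Q$. This gives decreasing compact normal subgroups $M_i$ with trivial intersection and Lie quotients, and we put $K_i=M_i\cap Q$.

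In both cases $A_i=Q/K_i$ is a Lie group and a module of finite type. The group $N_j$ acts trivially on $A_i$ for large $j$. In the first case this holds because $P$ acts through a finite quotient. In the second, it holds because $N_j\subseteq M_i$ for large $j$ and $[M_i,Q]\subseteq K_i$. Thus $A_i$ is a Lie module on $Y_j$ for all large $j$.

Fix a cocycle representing $c$ in $\RG(\cX;Q)$, and let $\bar c_i$ be its image in $\RG(\cX;A_i)$. By Props.\ \ref{prop:gerbe} and \ref{prop:continuity},
\begin{equation}\label{eq:cont}
\colim_jC^*_\infty(Y_j;A_i)\simeq\RG(\cX;A_i).
\end{equation}
So we can choose increasing indices $j_i$, smooth cocycles $c_i\in C^{m+1}_\infty(Y_{j_i};A_i)$, and homotopies $\gamma_i$ from the pullback of $c_i$ to $\bar c_i$.

Together, $\gamma_{i+1}$ and $\gamma_i$ give a homotopy on $\cX$ between $c_i$ and the image of $c_{i+1}$ in $A_i$. By \eqref{eq:cont}, after increasing $j_{i+1}$, this homotopy is represented by a smooth $m$-cochain on $Y_{j_{i+1}}$. We make these choices in order of increasing $i$. The cochains define smooth maps
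\[
Y_{j_{i+1}}[c_{i+1}]\to Y_{j_i}[c_i].
\]
The $\gamma_i$ define maps $\cX[c]\to|Y_{j_i}[c_i]|$, which commute with this tower up to the chosen homotopies. A tower imposes no further coherence conditions.

Finally, the map from $\cX[c]$ factors as
\[
\cX[c]\to\cX[\bar c_i]\simeq\cX\times_{|Y_{j_i}|}|Y_{j_i}[c_i]|\to|Y_{j_i}[c_i]| .
\]
So its fiber is an extension of the fiber of $\cX\to|Y_{j_i}|$ by $B^mK_i$, naturally in $i$. These fibers form a small tower.
\end{proof}

\subsection{The Gleason--Yamabe theorem}
We can now prove the main result.

\begin{theorem}\label{thm:GY}
Let $\cX$ be a locally compact higher group, for example the realization of a locally compact $\infty$-group. There are an \'etale map $\cX'\to\cX$, a tower $\cdots\to Y_1\to Y_0$ of finite-dimensional Lie $\infty$-groups and smooth simplicial maps, and an equivalence
\[
\cX'\simeq\lim_j|Y_j| .
\]
The fibers $\cK_j$ of $\cX'\to|Y_j|$ are connected, and satisfy the following.
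\begin{enumerate}
\item If $\cX$ is $n$-truncated, then $\cX'$ is of finite type and $(Y_j)$ is a Lie approximation of it. In particular, the $\cK_j$ have compact homotopy groups and $\lim_j\cK_j\simeq*$. The objects $\cX'$ and $|Y_j|$ are $(n+1)$-truncated.
\item In general, for each $k$, the group $\pi_k\cK_j$ is compact for all large $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:pi}, realizations of locally compact $\infty$-groups are locally compact higher groups. Take the tower $(\cX^s)$ of Prop.\ \ref{prop:cover}. If $\cX$ is $n$-truncated, put $\cX'=\cX^{3(n-1)}$. Then (1) follows from Props.\ \ref{prop:approx} and \ref{prop:continuity}.

In general, put $\cX'=\lim_s\cX^s$. The degrees of the gerbes tend to infinity, so each homotopy group of the tower stabilizes. Hence $\cX'\to\cX$ is \'etale.

Prop.\ \ref{prop:approx} gives Lie approximations $(Y^s_j)_j$ of $\cX^s$, each mapping to a subtower of the previous one. Composing with transition maps, we obtain smooth maps $Y^{s+1}_j\to Y^s_j$. These commute with the transition maps and are compatible with $\cX^{s+1}\to\cX^s$. Put $Y_j=Y^j_j$. Then
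\[
\lim_j|Y_j|\simeq\lim_s\lim_j|Y^s_j|\simeq\lim_s\cX^s=\cX'.
\]
For large $j$, the map $\cX'\to\cX^j$ is an isomorphism on homotopy groups up to degree $k+1$. Then $\pi_k\cK_j$ is the $k$th homotopy group of the fiber of $\cX^j\to|Y^j_j|$, which is compact.
\end{proof}

The approximating tower has a universal property, and so does not depend on the choices made.

\begin{cor}
Let $(Y_j)$ be a Lie approximation of $\cX'$. Let $\cZ$ be built from $BH$, with $H$ a Lie group, by finitely many gerbes with Lie bands. Then
\[
\colim_j\Map_*(|Y_j|,\cZ)\simeq\Map_*(\cX',\cZ).
\]
In particular, any two Lie approximations of $\cX'$ have equivalent realizations as pro-objects.
\end{cor}

\begin{proof}
For $\cZ=BH$, the statement says that every continuous homomorphism $P\to H$ kills some $N_j$. This holds because $H$ has no small subgroups. When we pass from $\cZ$ to a gerbe over it, the fibers of the induced maps on mapping spaces are spaces of trivializations of a cocycle. These agree on the two sides by Prop.\ \ref{prop:continuity}.
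\end{proof}

\section{Recognizing Lie $n$-groups}\label{sec:recognition}

We say that a locally compact higher group has \textbf{no small subgroups} if each of its homotopy groups receives an \'etale homomorphism from a locally compact group with no small subgroups. By Theorem \ref{thm:classical}(3), this means that all of its homotopy groups are of Lie type.

\begin{theorem}\label{thm:recognition}
Let $\cX$ be an $n$-truncated locally compact higher group, with $1\leq n<\infty$. The following are equivalent.
\begin{enumerate}
\item $\cX\simeq|Y|$ for a finite-dimensional Lie $\infty$-group $Y$.
\item $\cX$ has no small subgroups.
\item $\cX\simeq|X|$ for a locally compact $\infty$-group $X$ such that every $X_q$ is locally contractible.
\end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(3) is trivial, and (2)$\Rightarrow$(1) is Theorem \ref{thm:lietype}. The implication (3)$\Rightarrow$(2) follows from Props.\ \ref{prop:pi1} and \ref{prop:pik} below, by induction on the degree. For the rest of this section, $X$ is a locally compact $\infty$-group whose spaces of simplices are locally contractible.

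Let $\cC\subseteq\cS$ be the closure under colimits of the locally contractible, locally compact spaces. It contains the constant objects and is closed under finite products. By (C1), each $\cE\in\cC$ has a homotopy type $\Pi\cE$, with
\[
\Map_{\cS}(\cE,E)\simeq\Map(\Pi\cE,E)\quad\text{for all spaces }E.
\]
The functor $\Pi$ preserves colimits and finite products.

\subsection{The fundamental group}
\begin{proposition}\label{prop:pi1}
If $|X|$ is $n$-truncated, then $\pi_1|X|$ is of Lie type.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:pi}, there is an \'etale homomorphism $P=G\times K\to\pi_1|X|$ with $K$ connected and locally connected. By Theorem \ref{thm:classical}(3), it suffices to show that $K$ is finite-dimensional. Construct $\cX'$ and $(Y_j)$ as in Theorem \ref{thm:GY}(1), starting from this $P$. We will bound the dimensions of the connected compact Lie groups $K/N_j$.

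By \eqref{eq:colim}, $\cX'$ lies in $\cC$. The space $\Pi\cX'$ is simply connected, because its fundamental group has the same homomorphisms to discrete groups as the connected group $P$.

We next describe $E_j=\Pi|Y_j|$. By \eqref{eq:colim}, the functor $\Pi$ takes a gerbe of degree $m$ with Lie band $A$, over the realization of a Lie $\infty$-group, to a fibration. Its fiber is the $m$-fold classifying space of the topological group $A$. So $E_j$ fibers over the classifying space of $P/N_j$. The fiber is simply connected, and its homotopy groups are finitely generated and vanish above degree $n+1$. Hence $E_j$ is simply connected, with finitely generated homotopy groups. Moreover,
\begin{equation}\label{eq:Ej}
\pi_2E_j\to\pi_1(K/N_j)\text{ is onto},\qquad \pi_{k+1}E_j\cong\pi_k(G)\times\pi_k(K/N_j)\quad(k\geq n+2).
\end{equation}
Here the homotopy groups of Lie groups are those of their underlying spaces.

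By Prop.\ \ref{prop:continuity}, the map $\Pi\cX'\to(E_j)_j$ of simply connected pro-spaces induces an isomorphism on cohomology with all coefficients. By a theorem of Artin and Mazur \cite[Sec.\ 4]{ArM}, such a map induces an isomorphism on every pro-homotopy group. So each tower $(\pi_kE_j)_j$ is pro-isomorphic to the single group $\pi_k\Pi\cX'$. That group is a retract of a term of the tower, so it is finitely generated.

The maps $\pi_1(K/N_{j+1})\to\pi_1(K/N_j)$ have finite cokernel. So \eqref{eq:Ej} shows that $\pi_2\Pi\cX'\to\pi_1(K/N_j)$ has finite cokernel for every $j$. This bounds the rank of $\pi_1(K/N_j)$, which is the dimension of the center of $K/N_j$.

For $k\geq3$, the group $\pi_k(K/N_j)$ is the direct sum of the $k$th homotopy groups of the simple factors, and the transition maps are projections. A tower of surjections which is pro-isomorphic to a single group eventually consists of isomorphisms. So, by \eqref{eq:Ej}, for each $k\geq n+2$ only finitely many simple factors of $K$ have $\pi_k\neq0$.

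Suppose $K$ had infinitely many simple factors. If one isomorphism type occurs infinitely often, we contradict Serre's theorem \cite{Ser} that a compact simple Lie group has nonzero homotopy groups in arbitrarily high degrees. Otherwise there are classical factors of unbounded rank. For each fixed $l$, all those of large rank have $\pi_{4l-1}\cong\Z$, which is again a contradiction. So the dimensions of the $K/N_j$ are bounded.
\end{proof}

\subsection{The higher homotopy groups}
The next result does not require $|X|$ to be truncated.

\begin{proposition}\label{prop:pik}
Let $k\geq2$. If $\pi_i|X|$ is of Lie type for all $i<k$, then so is $\pi=\pi_k|X|$.
\end{proposition}

\begin{proof}
Let $\Z^{\N}$ be the product in condensed groups, and let $\Lambda$ be the constant group with the same points. Put $W=\Z^{\N}/\Lambda$. Singular cohomology commutes with products of coefficient groups. So $\RG(M;W)=0$ for every locally contractible, locally compact $M$, and hence $\RG(\cE;W)=0$ for all $\cE\in\cC$. Taking $M=*$ shows that $R\Hom(A,W)=0$ for every constant abelian group $A$.

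By Theorem \ref{thm:lietype}, $\tau_{k-1}|X|\simeq|Y|$ for a Lie $\infty$-group $Y$. The loop space $\Omega|Y|$ is the realization of the simplicial manifold formed by the fibers of $d_0\colon Y_{q+1}\to Y_q$ over the base point. So it lies in $\cC$. By \eqref{eq:colim}, the fiber $\cF$ of $|X|\to|Y|$ also lies in $\cC$.

The object $\cF$ is $(k-1)$-connected, with $\pi_k\cF=\pi$. By the Hurewicz theorem, $\Ext^1(\pi,W)$ injects into $H^{k+1}(\cF;W)=0$. Choose an \'etale homomorphism $V\times K\to\pi$. Its kernel and cokernel are constant, so $\Ext^1(K,W)=0$.

Embed $K$ in $\T^{\N}$ by a homomorphism $\chi$. In view of the exact sequence
\[
0\to W\to\R^{\N}/\Lambda\to\T^{\N}\to0,
\]
the embedding $\chi$ lifts to a homomorphism $K\to\R^{\N}/\Lambda$. By (C1), this lifts near $0$ to a continuous map $\ell$ with values in $\R^{\N}$ and $\ell(0)=0$. The function $\ell(x+y)-\ell(x)-\ell(y)$ is a section of the constant sheaf $\Lambda$. So it vanishes for $x$ and $y$ in some compact neighborhood $U$ of $0$.

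On a closed subgroup contained in $U$, the map $\ell$ is a homomorphism to $\R^{\N}$ with compact image, hence zero. Since $\chi$ is injective, that subgroup is trivial. So $K$ has no small subgroups, and is a Lie group.
\end{proof}

\begin{remark}
Truncation was used only for the fundamental group. So for $n=\infty$, Prop.\ \ref{prop:pik} and Theorem \ref{thm:lietype} still show that $|X|$ is the realization of a Lie $\infty$-group, provided $\pi_1|X|$ is of Lie type.
\end{remark}

\section{Two counterexamples}\label{sec:examples}

\subsection{Compact kernels for $n=\infty$}
Let $p$ be a prime, and let $\Z_p$ act on $V_k=\R[\Z/p^k]$ by translation. Let $X$ be the split extension of the nerve of $\Z_p$ by the simplicial vector spaces $K(V_k,k)$, for all $k\geq2$. Then $X_q=\Z_p^q\times\prod_kV_k^{\binom qk}$, and $X$ is a locally compact $\infty$-group.

\begin{proposition}\label{prop:ex1}
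Let $\cX'\to|X|$ be \'etale, and let $Y$ be a Lie $\infty$-group. There is no map $\cX'\to|Y|$ whose fiber $\cK$ is connected and has compact homotopy groups.
\end{proposition}

\begin{proof}
Suppose there is one, and let $N\subseteq\Z_p$ be the image of $\pi_1\cK$. The map $\pi_1\cX'\to\Z_p/N$ factors through $\pi_1|Y|$, which is a quotient of the manifold $Y_1$. So its image is countable. Since $\pi_1\cX'$ has open image in $\Z_p$, the subgroup $N$ is open. It therefore acts nontrivially on $V_k$ for large $k$.

On the other hand, $\pi_1\cK$ acts trivially on $\pi_k|Y|$. So it acts trivially on $\pi_k\cX'$ modulo the image of $\pi_k\cK$. The compact group $\pi_k\cK$ maps to zero in $V_k$, and $\pi_k\cX'\to V_k$ is onto. Hence $N$ acts trivially on $V_k$, a contradiction.
\end{proof}

\subsection{Failure of local splitting for $n=2$}
Let $G_1=\SL_2(\mathbb C)$, let $G_i=\SU(2)$ for $i\geq2$, and put $P=\prod_iG_i$. The continuous cohomology $H^4(BG_i;\R)$ vanishes by van Est's theorem. So there are classes $u_i\in H^3(BG_i;\T)$ which restrict to a fixed generator of
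\[
H^3(B\SU(2);\T)\cong H^4(B\SU(2);\Z)\cong\Z .
\]
Let $\cX\to BP$ be the gerbe with band $\T^{\N}$ whose $j$th component is $u_j+u_{j+1}$, for $j\geq1$. It is a $2$-truncated locally compact higher group, with connected homotopy groups $P$ and $\T^{\N}$.

\begin{proposition}\label{prop:ex2}
There is no \'etale map $\cY\times\cK\to\cX$ from a product of higher groups with $\pi_1\cY$ of Lie type and $\pi_1\cK$ compact.
\end{proposition}

\begin{proof}
Suppose that $\cE=\cY\times\cK\to\cX$ is such a map. Then $\pi_1\cE\to P$ is onto.

We first show that $u_1$ vanishes on $\cE$, after passing to open subgroups of the two fundamental groups. The image of $\pi_1\cK$ in $G_1$ is compact and normal, so it lies in $\{\pm1\}$. We may therefore assume that it is trivial. We may also assume that $\pi_1\cY$ is a quotient of a connected Lie group. Its image in $P$ is normal, so it contains each $G_i$ to which it projects nontrivially. By dimension, there are only finitely many such $i$.

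So $u_1$ is pulled back from $\cY$, while $u_i$ is pulled back from $\cK$ for large $i$. On $\cX$ we have $u_1=\pm u_i$. Restricting to $\cY\times*$ shows that $u_1$ vanishes on $\cY$, and hence on $\cE$.

Put $A=\pi_2\cE$, and let $\kappa\in H^3(B\pi_1\cE;A)$ be the Postnikov invariant. By the Leray spectral sequence of $\cE\to B\pi_1\cE$, there is an invariant character $\chi\colon A\to\T$ with $\chi_*\kappa=u_1$. The coordinate characters $x_j\colon A\to\T^{\N}\to\T$ satisfy $(x_j)_*\kappa=u_j+u_{j+1}$.

Since $A\to\T^{\N}$ is \'etale, for large $M$ the obvious map $\R^M\times\prod_{j>M}\T\to\T^{\N}$ lifts to an \'etale homomorphism to $A$. After enlarging $M$, the character $\chi$ is given on this group by $\sum_{j\leq M}a_jt_j$ modulo $\Z$, with $a_j\in\R$. Let $H\subseteq\R^{M+1}$ be the hyperplane $t_0=\sum a_jt_j$. Let $B$ be the image of
\[
\psi=(\chi,x_1,\dots,x_M)\colon A\to\T^{M+1}.
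\]
Then $H\to B$ is \'etale, with kernel $\Lambda=H\cap\Z^{M+1}$.

The group $\SU(2)$ has no real cohomology in positive degrees, and $H^3(B\SU(2);D)=0$ for constant $D$. So $H^3(B\SU(2);B)$ is a quotient of $H^4(B\SU(2);\Lambda)=\Lambda$. Its image in $H^3(B\SU(2);\T^{M+1})=\Z^{M+1}$ therefore lies in $H$.

For each $i$, the inclusion $\SU(2)\subseteq G_i\subseteq P$ lifts to $\pi_1\cE$. Restricting $\psi_*\kappa$ along this lift shows that the vector with entries $\delta_{i1}$ and $(\delta_{ij}+\delta_{i,j+1})_{j\leq M}$ lies in $H$. With the convention $a_0=a_{M+1}=0$, this says that
\[
a_1=1,\qquad a_i+a_{i-1}=0\quad(2\leq i\leq M+1).
\]
Hence $a_{M+1}=\pm1$, a contradiction.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:good}}\label{app:good}

We construct $Y'$ by induction on skeleta, in the form
\[
Y'_m=\Bigl(\coprod_{\eta\colon[m]\twoheadrightarrow[l]}S_l\Bigr)\times\Bigl(\bigoplus_{\eta\colon[m]\twoheadrightarrow[l]}E_l\Bigr).
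\]
Here the $S_l$ are countable sets and the $E_l$ are finite-dimensional vector spaces, with $S_0=*$ and $E_0=0$. The degeneracy operator of a surjection $\theta$ carries the term indexed by $\eta$ identically to the term indexed by $\eta\theta$.

Suppose this has been done below dimension $m$, and that the hypercover conditions hold there. By \cite[Lemma 2.4]{Zhu}, the relative matching object
\[
M=\Hom(\partial\Delta^m,Y')\times_{\Hom(\partial\Delta^m,Y)}Y_m
\]
is a manifold. Let $\Sigma$ and $U$ be the coproduct and the direct sum above, taken only over $l<m$. Each degenerate point of $\Sigma\times U$ is a degeneracy of a unique nondegenerate point, in a unique way. So the latching object of $Y'$ is a subset $\coprod_{\sigma\in\Sigma}\{\sigma\}\times L_\sigma$, where each $L_\sigma$ is a finite union of coordinate subspaces of $U$.

The canonical map from the latching object to $M$ is smooth on each of these subspaces. It suffices to choose $S_m$ and $E_m$, and to extend this map to a surjective submersion $Y'_m\to M$.

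Fix $\sigma$, and let $g\colon L_\sigma\to M$ be the given map. Embed $M$ in a Euclidean space. Let $p_\alpha$ be the coordinate projections onto the subspaces forming $L_\sigma$. Then
\[
\sum_{I\neq\emptyset}(-1)^{|I|+1}\,g\circ\prod_{\alpha\in I}p_\alpha
\]
is a smooth extension of $g$ to $U$, with values in the Euclidean space. Composing with a tubular retraction gives a smooth extension to $M$ on a neighborhood of $L_\sigma$.

The contractible closed polyhedron $L_\sigma$ is a retract of $U$. So, after shrinking the neighborhood, this extension continues to a continuous map $U\to M$. Smoothing it away from $L_\sigma$, we obtain a smooth extension $g\colon U\to M$.

Choose $E_m$ with $\dim E_m\geq\dim M$. The bundle $g^*TM$ is trivial. So the exponential map of a Riemannian metric, restricted to balls of suitably varying radius, extends $g$ to a submersion $U\times E_m\to M$.

Finally, let $S_m$ index a countable family of submersions $U\times E_m\to M$ whose images cover $M$. This completes the induction. The map $Y'\to Y$ is a hypercover, hence a Kan fibration, so $Y'$ is a Lie $\infty$-group. \qed

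\section{Proof of Lemma \ref{lem:smooth}}\label{app:smooth}

We may use unnormalized cochains. For $y\in Y_m$, let $V_y$ be the space of families of vectors in $V$, one for each vertex of $y$, which are related by $\rho$ along the edges. These spaces form a smooth vector bundle on $Y_m$. It is canonically preserved by the simplicial operators, and cochains are its sections.

Call a nonempty subcomplex $\Lambda\subseteq\Delta^m$ a \emph{cone} if there is a vertex $u$ such that adjoining $u$ to any face of $\Lambda$ gives a face of $\Lambda$. The inclusions $\{u\}\subseteq\Lambda\subseteq\Delta^m$ are then collapsible extensions: attach the faces $\sigma\cup\{u\}$ in order of increasing size. By \cite[Lemma 3.7]{RZ},
\begin{equation}\label{eq:cone}
Y_m\to\Hom(\Lambda,Y)\text{ is a surjective submersion of manifolds.}
\end{equation}

\subsection*{A double complex}
Let $a\colon Y_{p+q+1}\to Y_p$ be the front face, with $Y_{-1}=*$. Let $D^{p,q}$ be the space of continuous sections over $Y_{p+q+1}$ which are smooth along the fibers of $a$, with all fiberwise derivatives continuous. The first $p+1$ and the last $q+1$ face maps define differentials $\delta'$ and $\delta''$.

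We regard $(D^{p,q})_{p,q\geq0}$ as a double complex with two augmentations. One is by the continuous cochains $D^{p,-1}$, and the other is by the smooth cochains $D^{-1,q}$. For fixed $p\geq0$, the augmented complex $D^{p,*}$ is contracted by $s_p^*$, since $a\circ s_p=a$. We now contract $D^{*,q}$ for fixed $q\geq0$.

\subsection*{Adding a vertex at random}
For each $l\geq0$, the subcomplex $\partial\Delta^l\star\Delta^q$ of $\Delta^{l+q+1}$ is a cone. Use a partition of unity to choose a smooth, properly supported family of probability densities on the fibers of the corresponding map \eqref{eq:cone}.

Let $x\in Y_{p+q}$. Write its vertex set as $I\sqcup J$, where $I$ consists of the first $p$ vertices. Add a new initial vertex $v$. For the subsets $I'\subseteq I$, in order of increasing size, choose the face spanned by $\{v\}\cup I'\cup J$ at random. Use the density for $l=|I'|$, given the faces already chosen.

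This defines a smooth, properly supported family of probability densities $\mu_x$ on the fibers of $d_0\colon Y_{p+q+1}\to Y_{p+q}$. By Fubini's theorem, any order of the subsets $I'$ which respects inclusion gives the same result. Choosing first the subsets which omit a given vertex shows that
\[
(d_i)_*\mu_x=\mu_{d_{i-1}x}\qquad(1\leq i\leq p).
\]
So the operator $(hf)(x)=\int f\,d\mu_x$ satisfies $h\delta'+\delta'h=\mathrm{id}$.

We must check that $h$ maps $D^{p,q}$ to $D^{p-1,q}$. The map
\[
(a,d_0)\colon Y_{p+q+1}\to Y_p\times_{Y_{p-1}}Y_{p+q}
\]
is a submersion. For $p\geq1$ this follows from \eqref{eq:cone}, since the union of two faces with a common vertex is a cone. For $p=0$ it holds because $Y_0$ is a point.

So every vector field $\xi$ on $Y_{p+q}$ tangent to the fibers over $Y_{p-1}$ lifts through $d_0$ to a vector field $\tilde\xi$ tangent to the fibers of $a$. Trivialize the coefficient bundle by the last vertex. Then
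\[
\xi(hf)=\int(\tilde\xi f)\,\mu+\int f\,\mathcal L_{\tilde\xi}\mu .
\]
The right side is continuous, and is again a sum of fiber integrals of elements of $D^{p,q}$ against smooth, properly supported densities. Iterating shows that $hf\in D^{p-1,q}$.

\subsection*{Conclusion}
Both augmentations of $D$ are thus quasi-isomorphisms to the total complex. The same contractions preserve the double complex $D_\infty\subseteq D$ of smooth sections, for which both augmentations are by smooth cochains.

Comparing the augmentations along $p=-1$ shows that $D_\infty\to D$ is a quasi-isomorphism of total complexes. Comparing those along $q=-1$ then shows that the inclusion of smooth cochains into continuous cochains is a quasi-isomorphism. \qed

\end{document}
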